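\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{strategy}[thm]{Strategy}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{remark}{\begin{rmk}}{\hfill$\triangle$\end{rmk}}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Vc{{\mathcal V}}
\newcommand\X{{\mathscr X}}
\newcommand\Sc{{\mathscr S}}
\newcommand\Bc{{\mathscr B}}
\newcommand\nf{{\mathfrak n}}
\newcommand\wt{\widetilde}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Res}{Res}
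\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[A Torelli theorem for SUSY curves]{A TORELLI THEOREM FOR SUSY CURVES.\\[4pt] PRYM PERIODS AND ODD MODULI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Torelli theorem for SUSY curves of genus $g\ge2$, valid for all spin structures and over an arbitrary complex superspace. The super period map is not sufficient for this purpose: it is only partially defined, it does not see the odd moduli, and it loses part of the even ones. We show that \'etale double covers supply the missing information. The superperiods of their Prym varieties generate all even functions at every point of the supermoduli space, with the single exception of the odd component in genus $2$. With no exception, a SUSY curve with one Neveu-Schwarz puncture is determined up to isomorphism, odd moduli included, by a generalized super Jacobian of its mod~$2$ homology cover. The main ingredient is an analogue for spin curves of Max Noether's theorem on products of differentials.
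\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Torelli's theorem recovers a compact Riemann surface from its polarized Jacobian. For supersymmetric (SUSY) curves, the objects that should enter such a theorem have been studied for a long time. Superperiod matrices appear in the work of D'Hoker and Phong \cite{DP} (see also \cite[Sect.~8]{W}), and Jacobians of supercurves in that of Bergvelt and Rabin \cite{BR}. Bruzzo, Hern\'andez Ruip\'erez and Polishchuk \cite{BHP} constructed Picard superschemes and obtained from them a period map with values in the stack of principally polarized abelian varieties. The differential of the period map was described by Codogni and Viviani \cite{CV}, and its image is the subject of the super Schottky problem \cite{FKP19,DN,Sh}.

This map does not satisfy a Torelli theorem, for three independent reasons.
\begin{enumerate}
\item It is defined only where the spin structure has no sections. This excludes the theta-null divisor and the whole odd component of the supermoduli $\mathfrak M_g$.
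\item It factors through the bosonic quotient $\mathfrak M_g/\Gamma$, so it is constant along odd tangent directions.
\item It is nowhere an immersion, even on $\mathfrak M_g/\Gamma$ \cite[Rem.~6.7]{CV}. The tangent spaces of this nonreduced stack have dimension $2g(g-1)$, while there are only $g(g+1)/2$ periods.
\end{enumerate}
Odd periods do appear when Ramond punctures are present \cite{W2}, but these change the moduli problem and will not be considered here. To our knowledge, no Torelli theorem was available for the curves parametrized by $\mathfrak M_g$.

\medskip\noindent{\bf Goal of the paper.}
We show that all three difficulties are overcome by applying the Picard functor to \'etale double covers. Let $(C,L)$ be a spin curve of genus $g\ge 2$. We call a nontrivial line bundle $\eta$ of order two \emph{admissible} if $H^0(C,L\otimes\eta)=0$. For such an $\eta$, the Prym variety of the corresponding double cover deforms along with the SUSY curve, whatever the parity of $L$. Our results are as follows.
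\begin{itemize}
\item The superperiods of the admissible Prym varieties define an immersion of $\mathfrak M_g/\Gamma$ near every point, unless $g=2$ and $L$ is odd, in which case they never do (Theorem \ref{thm:prym}).
\item Outside that case, the polarized super Picard functor of the mod $2$ homology cover, with the action of the deck group, determines the classifying morphism of a SUSY curve to the coarse moduli space (Theorem \ref{thm:coarse}).
\item In all cases, a SUSY curve with one Neveu-Schwarz (NS) puncture is determined \emph{up to isomorphism}, over any base, by the Picard functor of the homology cover with a first order modulus at the puncture (Theorem \ref{thm:torelli}).
\end{itemize}
The last statement recovers the odd moduli. It becomes false if the puncture is omitted (Proposition \ref{prop:scale}). No genericity is assumed: hyperelliptic curves and spin structures with many sections are included.

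Several ideas used here have earlier sources. Super Prym differentials and periods were introduced in genus $2$ by Aoki, D'Hoker and Phong \cite{ADP}, in the study of orbifold amplitudes. The variation formula of Section \ref{s:variation} is a twisted form of the formula of \cite{DP,W,CV}. The space of kernels on $C\times C$ in which it takes values goes back to Donagi and Witten \cite{DW}. The interpolation Lemma \ref{lem:interp} is a form of a theorem of Kempf \cite{K} (see also \cite{PSM}). Recovering a base point from relative periods is familiar from the pointed Torelli theorem of Hain and Pulte \cite{H,P}. The new ingredient is Theorem \ref{thm:noether}, which holds for every spin curve and plays the role of Max Noether's theorem in the classical infinitesimal Torelli theorem.

\medskip\noindent{\bf Structure of the paper.}
Section \ref{s:periods} defines Prym superperiods and Picard data, and states the Torelli theorems. Section \ref{s:noether} proves the super Noether theorem and involves only ordinary curves. The difficulty there is that one has little control on which $\eta$ are admissible. We get around it by building theta functions of order four that vanish at \emph{all} the points of order two. In Section \ref{s:variation} we compute the variation of the periods and prove Theorem \ref{thm:prym}. Section \ref{s:torelli} contains the proofs of the global theorems, and explains the role of the puncture.

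We work with complex analytic superspaces. For superschemes see Remark \ref{rem:alg}.

\section{SUSY curves and their periods}\label{s:periods}

We write $M_+$ and $M_-$ for the even and odd parts of a $\Z_2$-graded module. The \emph{bosonic quotient} $\Sc/\Gamma$ of a superspace $\Sc$ is the complex space with structure sheaf $\Oc_{\Sc,+}$. Tensor products of line bundles on a curve are often denoted by juxtaposition.

\subsection{SUSY curves and Kuranishi families}

A \emph{SUSY curve} is a proper smooth morphism $\pi\colon\X\to\Sc$ of relative dimension $(1,1)$, with connected fibres, together with a distribution $\Dc\subset T_{\X/\Sc}$ of rank $(0,1)$ for which the bracket induces an isomorphism $\Dc^{\otimes2}\simeq T_{\X/\Sc}/\Dc$. The genus is always $g\ge2$. In superconformal coordinates $(z,\theta)$, the distribution is generated by $D=\partial_\theta+\theta\partial_z$. An \emph{NS puncture} is a section $\sigma$ of $\pi$. Over a point, a SUSY curve is the same as a spin curve $(C,L)$, where $L^2\simeq K=K_C$; its structure sheaf is $\Oc_C\oplus\Pi L$.

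Let $\omega$ be the relative Berezinian. The derivation $\delta f=Df\,[dz|d\theta]$ gives an exact sequence
\begin{equation}\label{eq:derham}
0\to\pi^{-1}\Oc_\Sc\to\Oc_\X\xrightarrow{\delta}\omega\to0\,.
\end{equation}
We choose the parity of $\omega$ so that $\delta$ is even. On a fibre one then has $\omega=K\oplus\Pi L$.

The superstack $\mathfrak M_g$ is smooth, separated and Deligne-Mumford, and its coarse moduli space $\mathbb M_g$ is an ordinary nonreduced complex space \cite[Thm.~B]{CV} (see also \cite{LR,FKP20}). In particular, every spin curve $(C,L)$ has a \emph{Kuranishi family} over a germ $\Bc\simeq(\C^{3g-3|2g-2},0)$ with cotangent space $H^0(K^2)\oplus\Pi H^0(KL)$. Every deformation of $(C,L)$ over a germ is its pull-back by a unique morphism, through a unique isomorphism of deformations. For $P\in C$, the germ $\Bc^1$ at $P$ of the total space of this family plays the same role for $(C,L,P)$. It has dimension $(3g-2,2g-1)$.

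We use two standard facts on a coherent sheaf on $\X$ which is flat over $\Sc$ (see \cite{Va}, and \cite[Sect.~3]{BHP} for superschemes). Its first higher direct image commutes with base change. If its $H^1$ vanishes on a fibre, then nearby its direct image is locally free and commutes with base change.

\subsection{Prym superperiods}\label{ss:prym}

Fix $(C,L)$ and put $J=\Pic^0(C)$. A point $\eta\in J[2]$ is a character of $H_1(C,\Z/2)$. It defines local systems $\Z_\eta\subset\C_\eta$, which extend to any deformation of $(C,L)$ over a germ.

\begin{defin}
A point $\eta\in J[2]$ is admissible if $\eta\ne0$ and $H^0(C,L\eta)=0$.
\end{defin}

Let $\eta$ be admissible. On the central fibre of the Kuranishi family, $H^1(\omega\otimes\eta)=0$ and $H^0(\omega\otimes\eta)=H^0(K\eta)$. Hence $\pi_*(\omega\otimes\eta)$ is free of rank $(g-1,0)$ and commutes with base change. The connecting morphism of \eqref{eq:derham},
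$$
\per\colon\pi_*(\omega\otimes\eta)\to H^1(C,\C_\eta)\otimes\Oc_\Bc\,,
$$
is injective on the central fibre, so it embeds its source as a subbundle.

The cup product $\langle\ ,\ \rangle$ on $H^1(C,\C_\eta)$ is symplectic. We normalize it so that
\begin{equation}\label{eq:cup}
\langle\gamma,\beta\rangle=\sum\Res(u\beta)
\end{equation}
when $\beta$ is holomorphic and $\gamma$ is of the second kind, with local primitives $u$. The image of $\per$ is Lagrangian. Indeed, $\langle\per\varphi,c\rangle$ is computed from $\varphi\cup c\in R^1\pi_*\omega$. This depends only on the image of $c$ in $R^1\pi_*(\Oc_\X\otimes\eta)$, which is zero when $c$ is in the image of $\per$.

Together with the lattice $H^1(C,\Z_\eta)$, we thus have a family of principally polarized abelian varieties of dimension $g-1$ over $\Bc/\Gamma$, which deforms the Prym variety of $\eta$. It is the twisted analogue of the abelian scheme in \cite[Thm.~6.4, Prop.~6.5]{BHP}. Choose a symplectic basis of the lattice modulo torsion, and let $A_\eta\subset H^1(C,\C_\eta)$ be the space of classes with vanishing $a$-periods. For each $\alpha\in H^0(K\eta)$ there is a unique even section $\hat\alpha$ of $\pi_*(\omega\otimes\eta)$ such that $\per\hat\alpha\in\alpha+A_\eta\otimes\Oc_\Bc$.

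\begin{defin}
The Prym superperiods are the even functions
$$
\tau_\eta(\alpha,\beta)=\langle\per\hat\alpha,\beta\rangle\in\Oc_{\Bc,0}\,,\qquad \eta\text{ admissible},\quad\alpha,\beta\in H^0(K\eta)\,.
$$
\end{defin}

They are symmetric in $\alpha,\beta$ and vanish at $0$. Up to a constant factor, they are the entries of the period matrix of the Prym family minus their values at $0$.

\subsection{Picard data}

Given a SUSY curve $\X\to\Sc$, let $H$ be the local system with stalks $H_1(X_s,\Z/2)$. A \emph{homology cover} is an $H$-torsor $\wt\X\to\X$ which restricts on each fibre to the connected cover with group $H_1(X_s,\Z/2)$. It exists locally on $\Sc$. An NS puncture $\sigma$ determines a canonical one, equipped with a lift $\tilde\sigma$ of $\sigma$. We denote by $\tilde\pi\colon\wt\X\to\Sc$ the projection. Locally on $\Sc$, the characters of $H$ give a decomposition $\tilde\pi_*\omega=\bigoplus_\eta\pi_*(\omega\otimes\eta)$.

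\begin{defin}\label{def:datum}
The Picard datum of a homology cover consists of $H$, the local system $\Lambda^0=R^1\tilde\pi_*\Z$ with its intersection form, the coherent sheaf $\Vc^0=R^1\tilde\pi_*\Oc_{\wt\X}$, the natural map $e\colon\Lambda^0\to\Vc^0$, and the actions of $H$.
\end{defin}

By the exponential sequence, $\Vc^0_+/\Lambda^0$ and its base changes form the degree zero part of the super Picard functor of $\wt\X$. That functor need not be representable (cf.~\cite[Sect.~5.7]{BHP}), which is why we describe it by linear data.

Now let $\sigma$ be an NS puncture. Let $\wt\Sigma\subset\wt\X$ be its preimage, $\Ic$ the ideal of $\wt\Sigma$, and $j$ the inclusion of the complement of $\wt\Sigma$. Put $\Tc=\sigma^*T_{\X/\Sc}$. The lift $\tilde\sigma$ identifies $\tilde\pi_*(\Ic/\Ic^2)$ with $\Map(H,\Tc^*)$.

\begin{defin}\label{def:pdatum}
The pointed Picard datum of $(\X,\sigma)$ consists of:
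\begin{enumerate}
\item $H$, and the local system of relative cohomology $\Lambda=R^1\tilde\pi_*j_!\Z$, together with the exact sequence $0\to\Map(H,\Z)/\Z\to\Lambda\to\Lambda^0\to0$ and the intersection form on $\Lambda^0$;
\item the bundle $\Tc$, with its subbundle $\sigma^*\Dc$ and the isomorphism $(\sigma^*\Dc)^{\otimes2}\simeq\Tc/\sigma^*\Dc$;
\item the coherent sheaf $\Vc=R^1\tilde\pi_*\Ic^2$, with the natural maps $e\colon\Lambda\to\Vc$ and $\partial\colon\Map(H,\Tc^*)\to\Vc$.
\end{enumerate}
An isomorphism of pointed Picard data is a quadruple $(h,l,t,m)$ of isomorphisms between the respective $H$, $\Lambda$, $\Tc$, $\Vc$ which is compatible with these structures and with the actions of $H$.
\end{defin}

Here $\Vc_+/\Lambda$ is a generalized Jacobian. It classifies the line bundles of degree zero on $\wt\X$ which are trivialized on the first infinitesimal neighbourhood of $\wt\Sigma$. Both kinds of data commute with base change.

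A section $\varphi$ of $\tilde\pi_*\omega$ has local primitives $f_i$ lying in $\Ic$. The cocycle $f_i-f_k$ defines its \emph{relative period} $\per\varphi\in\Lambda\otimes\Oc_\Sc$, which lifts the absolute period in $\Lambda^0\otimes\Oc_\Sc$. The classes of the $f_i$ modulo $\Ic^2$ define its \emph{jet}, $\jet\varphi\in\Map(H,\Tc^*)$.

\begin{lemma}\label{lem:recover}
\begin{enumerate}
\item The sheaf of absolute periods of sections of $\tilde\pi_*\omega$ is the kernel of $\Lambda^0\otimes\Oc_\Sc\to\Vc^0$.
\item The sheaf of the pairs $(\per\varphi,\jet\varphi)$ is the sheaf of the pairs $(c,x)$ in $(\Lambda\otimes\Oc_\Sc)\oplus\Map(H,\Tc^*)$ such that $e(c)=\partial(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{eq:derham}. For (2), the cocycle $f_i-f_k$ represents both $e(\per\varphi)$ and $\partial(\jet\varphi)$. Conversely, suppose that $e(c)=\partial(x)$. Locally on $\Sc$ one can then choose local lifts $f_i\in\Ic$ of $x$ whose differences form a cocycle representing $c$. The $\delta f_i$ glue to the required section.
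\end{proof}

\subsection{Statement of the Torelli theorems}

We say that a spin curve is \emph{exceptional} if $g=2$ and $L$ is odd.

\begin{thm}[Prym superperiods]\label{thm:prym}
If $(C,L)$ is not exceptional, every even function in $\Oc_{\Bc,0}$ is a convergent power series in the Prym superperiods. Equivalently, the admissible Prym varieties define a closed embedding of the germ $\Bc/\Gamma$ into a product of Siegel spaces of degree $g-1$.

If $(C,L)$ is exceptional, the differential of this map has rank $3$, while the tangent space of $\Bc/\Gamma$ has dimension $4$.
\end{thm}

\begin{thm}[Torelli theorem, unpointed case]\label{thm:coarse}
Let $\X$ and $\X'$ be SUSY curves over $\Sc$ with no exceptional fibres. If they have homology covers with isomorphic Picard data, then their classifying morphisms $\Sc\to\mathbb M_g$ coincide.
\end{thm}

\begin{thm}[Torelli theorem, pointed case]\label{thm:torelli}
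Let $(\X,\sigma)$ and $(\X',\sigma')$ be any SUSY curves of genus $g\ge2$ with one NS puncture over a complex superspace $\Sc$. Let $(h,l,t,m)$ be an isomorphism of their pointed Picard data. There is a unique isomorphism of pointed SUSY curves $(\X,\sigma)\simeq(\X',\sigma')$ over $\Sc$ which induces $h$ and $l$, and which induces $t_s$ at each point $s\in\Sc$.
\end{thm}

\begin{strategy}
The proofs go through the following steps.
\begin{enumerate}
\item Products of Prym differentials with Szeg\H{o} kernels span certain spaces of sections on $C\times C$ and on $C$ (Section \ref{s:noether}).
\item These products are the variations of the periods under explicit deformations. Hence periods provide embeddings of $\Bc/\Gamma$ and coordinates on $\Bc^1$ (Section \ref{s:variation}).
\item The classical Torelli theorem for the homology cover identifies the fibres of two families with the same data. By step (2), this identification extends over the base (Section \ref{s:torelli}).
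\end{enumerate}
\end{strategy}

\section{A super Noether theorem}\label{s:noether}

Throughout this Section $(C,L)$ is an arbitrary spin curve of genus $g\ge2$.

\subsection{Szeg\H{o} kernels and statement of the theorem}

Let $\Theta=\{\xi\in J\mid h^0(L\xi)>0\}$. It is an irreducible symmetric theta divisor. We write $\vartheta$ for its equation, $\Theta_d=\Theta+d$ for its translates, and $[2]\Theta$ for its image under multiplication by $2$.

Let $\Delta\subset C\times C$ be the diagonal. For $\xi\notin\Theta$, the \emph{Szeg\H{o} kernel} $S_\xi(z,w)$ is the unique section of $(L\xi^{-1}\boxtimes L\xi)(\Delta)$ with polar part $1/(z-w)$. If $\eta$ is admissible, then $S_\eta(w,z)=-S_\eta(z,w)$. Put
$$
\wt W=H^0\bigl(C\times C,(KL\boxtimes KL)(\Delta)\bigr)\,,\qquad W=\{B\in\wt W\mid B(w,z)=-B(z,w)\}\,.
$$
Since $H^1(KL)=0$, the residue along $\Delta$ gives exact sequences
\begin{gather*}
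0\to H^0(KL)^{\otimes2}\to\wt W\xrightarrow{\Res}H^0(K^2)\to0\,,\\
0\to{\textstyle\bigwedge^2}H^0(KL)\to W\xrightarrow{\Res}H^0(K^2)\to0\,.
\end{gather*}
As $h^0(KL)=2g-2$, we get $\dim W=2g(g-1)$. Consider the sums over all admissible $\eta$
$$
Q=\bigoplus_\eta\Sym^2H^0(K\eta)\,,\qquad N=\bigoplus_\eta H^0(K\eta)\,.
$$
For a point $P\in C$, we define linear maps on their summands by
\begin{align*}
\mu\colon Q&\to W\,,&\alpha\cdot\beta&\mapsto S_\eta(z,w)\bigl(\alpha(z)\beta(w)+\beta(z)\alpha(w)\bigr)\,,\\
\mu_P\colon N&\to H^0(KL(P))\,,&\alpha&\mapsto\alpha(z)S_\eta(z,P)\,.
\end{align*}
For $\mu_P$ we fix trivializations of $L$ and of the local systems at $P$.

\begin{thm}[Super Noether theorem]\label{thm:noether}\
\begin{enumerate}
\item If $(C,L)$ is not exceptional, $\mu$ is surjective. If it is exceptional, $\mu$ has rank $3$ and $\Res\circ\mu$ is surjective.
\item For every $P\in C$, the map $\mu_P$ is surjective.
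\item The products $H^0(K\eta)\cdot H^0(L\eta)$, for $\eta\in J[2]$, span $H^0(KL)$.
\end{enumerate}
\end{thm}

The proof takes up the rest of this Section.

\subsection{Interpolation at the points of order two}

\begin{lemma}\label{lem:interp}
Let $d\in J$.
\begin{enumerate}
\item If $d\notin[2]\Theta$, a section of $\Oc(3\Theta+\Theta_d)$ which vanishes on $J[2]$ is zero.
\item For any $d$, a section of $\Oc(2\Theta+\Theta_d)$ which vanishes on $J[2]$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $d=2b$. Since $\Theta$ is symmetric, $\Oc(3\Theta+\Theta_d)\simeq[2]^*\Oc(\Theta_b)$. Under the translations by $J[2]$, the space of sections of this bundle is a sum of lines with distinct characters. They are generated by the sections with divisors $[2]^{-1}\Theta_{b+\varepsilon}$, for $\varepsilon\in J[2]$. The sections vanishing on $J[2]$ form an invariant subspace, which is therefore a sum of some of these lines. If it is nonzero, then $0\in\Theta_{b+\varepsilon}$ for some $\varepsilon$. Hence $b+\varepsilon\in\Theta$ and $d\in[2]\Theta$.

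(2) Multiply by the equation of a general translate of $\Theta$, and apply the theorem of the square and (1).
\end{proof}

\subsection{Two families of theta functions}

We recall two consequences of Riemann's theorem (see \cite[Ch.~I, II]{F}). Let $\xi\in J$, and let $E$ be an effective divisor of degree $g-2$.
\begin{enumerate}
\item[(R1)] The pull-back of $\Oc(\Theta)$ by $z\mapsto\xi L(-z-E)$ is $K\xi(-E)$. The pull-back $a_{\xi,E}$ of $\vartheta$ generates $H^0(K\xi(-E))$ if this space has dimension $1$, and is zero otherwise. We regard it as a section of $K\xi$. In particular $a_{0,E}=0$.
\item[(R2)] The pull-back of $\Oc(\Theta)$ by $(z,w)\mapsto\xi(z-w)$ is $(L\xi^{-1}\boxtimes L\xi)(\Delta)$. Let $b_\xi$ be the pull-back of $\vartheta$. If $\xi\notin\Theta$, it is a nonzero multiple of $S_\xi$. If $\xi\in\Theta$, it lies in $H^0(L\xi^{-1})\otimes H^0(L\xi)$, and it is nonzero when $h^0(L\xi)=1$.
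\end{enumerate}
For $\xi\neq0$ one has $h^0(K\xi)=g-1$, so $a_{\xi,E}\ne0$ for general $E$. The divisor of $a_{\xi,E}$ contains $E$, so the resulting rational map has finite fibres where it is defined in this way. Comparing dimensions,
\begin{equation}\label{eq:dominant}
C^{(g-2)}\dashrightarrow|K\xi|\,,\quad E\mapsto\operatorname{div}a_{\xi,E}\,,\quad\text{is dominant.}
\end{equation}

Given effective divisors $E,E'$ of degree $g-2$, consider on $J\times C\times C$ the product
$$
\Phi_{E,E'}=\vartheta\bigl(\xi L(-z-E)\bigr)\,\vartheta\bigl(\xi(z-w)\bigr)\,\vartheta\bigl(\xi^{-1}L(-w-E')\bigr)\,.
$$
On $J\times\{(z,w)\}$, it is a section of the line bundle of the divisor
$$
\Theta_{z+E-L}+\Theta_{w-z}+\Theta_{L-w-E'}\sim2\Theta+\Theta_{E-E'}\,,
$$
whose class does not depend on $(z,w)$. On $\{\xi\}\times C\times C$, by (R1) and (R2), it is a section of $(KL(-E)\boxtimes KL(-E'))(\Delta)$. The see-saw theorem and the K\"unneth formula then give
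\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi_{E,E'}\in H^0\bigl(J,\Oc(2\Theta+\Theta_{E-E'})\bigr)\otimes\wt W\,,\\
\Phi_{E,E'}(\xi)=a_{\xi,E}(z)\,b_\xi(z,w)\,a_{\xi^{-1},E'}(w)\,,
\end{gathered}
\end{equation}
where the equality holds up to a nonzero scalar. In the same way, the first two factors with $w=P$ give
\begin{equation}\label{eq:Psi}
\begin{gathered}
\Psi_E\in H^0\bigl(J,\Oc(\Theta+\Theta_{E+P-L})\bigr)\otimes H^0(KL(P))\,,\\
\Psi_E(\xi)=a_{\xi,E}(z)\,b_\xi(z,P)\,.
\end{gathered}
\end{equation}

\subsection{The map \texorpdfstring{$\mu$}{mu} in genus at least three}

\begin{lemma}\label{lem:general}
If $g\ge3$, then $E-E'\notin[2]\Theta$ for general $E,E'$.
\end{lemma}
\begin{proof}
For $g\ge4$ one has $2(g-2)\ge g$, so the classes $E-E'$ fill $J$. For $g=3$ they fill the surface $C-C$, which we must distinguish from the irreducible surface $[2]\Theta$. By (R2), the degree of $C-C$ with respect to $\Theta$ is at most the self-intersection of $(L\boxtimes L)(\Delta)$, which is $12$. The translates of $\Theta$ by $J[2]$ are distinct, so $\Theta\to[2]\Theta$ is birational. Hence $[2]\Theta$ has degree $(4\Theta)^2\cdot\Theta=96$.
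\end{proof}

\begin{prop}\label{prop:span}
If $g\ge3$, the sections $\alpha(z)S_\eta(z,w)\beta(w)$, with $\eta$ admissible and $\alpha,\beta\in H^0(K\eta)$, span $\wt W$.
\end{prop}
\begin{proof}
Let $\ell$ be a linear form on $\wt W$ which vanishes on all these sections. We prove that $\ell=0$ in three steps.

\emph{Step 1.} The product $\vartheta\cdot\ell(\Phi_{E,E'})$ is a section of $\Oc(3\Theta+\Theta_{E-E'})$. It vanishes at the admissible points by hypothesis, and at $0$ because $a_{0,E}=0$. The remaining points of $J[2]$ lie on $\Theta$, so it vanishes there too. By Lemmas \ref{lem:interp} and \ref{lem:general}, $\ell(\Phi_{E,E'})=0$ for general $E,E'$. Using \eqref{eq:dominant} for $\xi$ and $\xi^{-1}$, we obtain
\begin{equation}\label{eq:allxi}
\ell\bigl(\alpha(z)S_\xi(z,w)\beta(w)\bigr)=0\quad\text{for all }\xi\notin\Theta\cup\{0\},\ \alpha\in H^0(K\xi),\ \beta\in H^0(K\xi^{-1})\,.
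\end{equation}

\emph{Step 2.} We show that $\ell$ vanishes on $H^0(KL)^{\otimes2}$. Since $g\ge3$, we can fix $\xi\notin\Theta\cup(C-C)$. Then $K\xi$ and $K\xi^{-1}$ have no base points. Choose $\alpha\in H^0(K\xi)$ with simple zeros $p_1,\dots,p_{2g-2}$. Then choose $\beta\in H^0(K\xi^{-1})$ with simple zeros $q_1,\dots,q_{2g-2}$, such that $q_k\ne p_i$ and $S_\xi(q_k,p_i)\ne0$ for all $i,k$.

Let $p=p_i$, $q=q_k$ and $\xi'=\xi(q-p)$. We have $\xi'\ne0$ by the choice of $\xi$, and $\xi'\notin\Theta$ by (R2). The kernel
$$
S_\xi(z,w)-\frac{S_\xi(z,p)\,S_\xi(q,w)}{S_\xi(q,p)}
$$
vanishes for $z=q$ and for $w=p$. Its only poles are simple and lie along $\Delta$, $z=p$ and $w=q$. So it is the Szeg\H{o} kernel $S_{\xi'}$ (this is Fay's trisecant identity). Moreover $\alpha$ is a section of $K\xi(-p)\subset K\xi'$, and $\beta$ is a section of $K\xi^{-1}(-q)\subset K\xi'^{-1}$. Subtracting the relations \eqref{eq:allxi} for $\xi$ and $\xi'$, we find
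$$
\ell(u_i\otimes v_k)=0\,,\qquad\text{where}\quad u_i=\alpha\,S_\xi(\,\cdot\,,p_i)\,,\quad v_k=S_\xi(q_k,\,\cdot\,)\,\beta\,.
$$
Each $u_i$ is a holomorphic section of $KL$ which vanishes at the $p_r$ with $r\neq i$, but not at $p_i$. Hence the $2g-2$ sections $u_i$ form a basis of $H^0(KL)$, and likewise the $v_k$.

\emph{Step 3.} Now $\ell$ descends to $H^0(K^2)$. By \eqref{eq:allxi}, it vanishes on the products $\alpha\beta$ for all $\xi\notin\Theta\cup\{0\}$. The triples $(\xi,\operatorname{div}\alpha,\operatorname{div}\beta)$ form a variety of dimension $g+2(g-2)=\dim|K^2|$, and the sum map to $|K^2|$ has finite fibres. It is therefore dominant, and $\ell=0$.
\end{proof}

The antisymmetrization map $\wt W\to W$ is surjective and sends $\alpha(z)S_\eta(z,w)\beta(w)$ to a multiple of $\mu(\alpha\cdot\beta)$. This proves Theorem \ref{thm:noether}(1) for $g\ge3$.

\subsection{The map \texorpdfstring{$\mu$}{mu} in genus two}

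Here $\dim W=4$. Let $p_1,\dots,p_6$ be the Weierstrass points and put $\eta_{ik}=\Oc(p_i-p_k)$. The space $H^0(K\eta_{ik})$ is generated by a section $\alpha_{ik}$ with divisor $p_i+p_k$. Write $B_{ik}=\mu(\alpha_{ik}\cdot\alpha_{ik})$ when $\eta_{ik}$ is admissible.

The even theta characteristics have no sections, and correspond to the partitions of $\{1,\dots,6\}$ into two triples. Tensoring one of them by $\eta_{ik}$ gives an odd characteristic if $i,k$ lie in the same triple. Otherwise it exchanges $i$ and $k$ in the partition.

Suppose that $L$ is even, with partition $123|456$. Take $i,a\in\{1,2\}$ and $k,b\in\{4,5\}$. Then $\eta_{ik}$ is admissible. By (R2), $B_{ik}(p_a,p_b)\ne0$ if and only if $a\ne i$, $b\ne k$ and $L\eta_{ik}\eta_{ab}$ is even. The last condition follows from the first two. So the $4\times4$ matrix of these values has exactly one nonzero entry in each row and column, and the four sections $B_{ik}$ form a basis of $W$.

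Suppose that $L$ is odd, say $L=\Oc(p_6)$. Write $C$ as $y^2=\prod_{i=1}^5(x-e_i)$, with $p_6$ at infinity. The admissible points are the $\eta_{ik}$ with $i<k\le5$. Put $r(x)=(x-e_i)(x-e_k)$, so that $\alpha_{ik}=\sqrt r\,dx/y$. The hyperelliptic formula for the Szeg\H{o} kernel \cite[Ch.~I]{F} reads
$$
S_{\eta_{ik}}=\frac12\Bigl(\sqrt{\frac{u}{u'}}+\sqrt{\frac{u'}{u}}\Bigr)\frac{\sqrt{dx\,dx'}}{x-x'}\,,\qquad u=\frac{r(x)}y\,,\quad u'=\frac{r(x')}{y'}\,.
$$
Therefore, up to sign,
$$
B_{ik}=\frac{r(x)\,y'+r(x')\,y}{x-x'}\Bigl(\frac{dx}y\Bigr)^{3/2}\Bigl(\frac{dx'}{y'}\Bigr)^{3/2}\,.
$$
This expression is linear in the quadratic polynomial $r$, so $\mu$ has rank at most $3$. The residues $2r(x)\,dx^2/y^2$ span $H^0(K^2)$. This completes the proof of Theorem \ref{thm:noether}(1).

\subsection{The odd statements}

We return to arbitrary $g\ge2$.

\begin{lemma}\label{lem:ontheta}
Let $\ell$ be a linear form on $H^0(KL(P))$. If $\ell(\Psi_E)$ vanishes on $\Theta$ for general $E$, then $\ell$ vanishes on $H^0(KL)$.
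\end{lemma}
\begin{proof}
For general $\xi\in\Theta$, we have $\xi\neq0$ and $h^0(L\xi)=1$, and the section of $L\xi$ does not vanish at $P$. By (R2), $b_\xi(\,\cdot\,,P)$ is then a generator $s_\xi$ of $H^0(L\xi^{-1})$. By \eqref{eq:dominant} and \eqref{eq:Psi}, $\ell(\alpha s_\xi)=0$ for all $\alpha\in H^0(K\xi)$. The pairs $(\xi,\operatorname{div}\alpha)$ form a variety of dimension $(g-1)+(g-2)=\dim|KL|$. Its map to $|KL|$ has finite fibres, so it is dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noether}(2)]
Let $\ell$ vanish on the image of $\mu_P$. As in Step 1 above, $\vartheta\cdot\ell(\Psi_E)$ vanishes on $J[2]$. By Lemma \ref{lem:interp}(2), $\ell(\Psi_E)=0$ for every $E$. By Lemma \ref{lem:ontheta}, $\ell$ vanishes on the hyperplane $H^0(KL)$. For general $\xi$ and $E$ one has $a_{\xi,E}(P)\ne0$, so that $\Psi_E(\xi)$ has a pole at $P$. Since $\ell$ also vanishes on this section, $\ell=0$.
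\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noether}(3)]
Let $\ell$ be a linear form on $H^0(KL)$ which vanishes on the given products. Choose a general point $P$ and extend $\ell$ to $H^0(KL(P))$. For general $E$, the point $d=E+P-L$ is not in $J[2]$. Put $F=\ell(\Psi_E)$, a section of $\Oc(\Theta+\Theta_d)$. By Lemma \ref{lem:ontheta}, it suffices to prove that $F$ vanishes on $\Theta$. We may assume that $F\neq0$.

By (R2), $F$ vanishes on $J[2]\cap\Theta$. Let $G\in H^0(\Oc(3\Theta))$ be the product of $F$ with the equation of $\Theta_{-d}$. Let $\iota$ be the lift of the involution $\xi\mapsto\xi^{-1}$ to $\Oc(3\Theta)$ which fixes the section $\vartheta^3$. It acts trivially on the fibres at the points of $J[2]\setminus\Theta$. So $G-\iota G$ vanishes at these points. It also vanishes on $J[2]\cap\Theta$, because $G$ does. By Lemma \ref{lem:interp}(2), $G=\iota G$.

Thus the divisor $\operatorname{div}F+\Theta_{-d}$ is symmetric. Since $\Theta_d\ne\Theta_{-d}$, it follows that $\operatorname{div}F$ contains $\Theta_d$. The residual divisor is effective and linearly equivalent to $\Theta$, so it is $\Theta$.
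\end{proof}

\section{Variation of the periods}\label{s:variation}

\subsection{Regluing at two points}\label{ss:reglue}

Let $p\ne q$ be points of $C$. Choose a local coordinate $z$ centred at $p$ and a square root $\theta$ of $dz$. The odd vector field
$$
G_p=z^{-1}(\partial_\theta-\theta\partial_z)
$$
on the punctured disc preserves $\Dc$. Define $G_q$ in the same way, using a coordinate $w$ centred at $q$. Values of sections at $p$ and $q$ are taken with respect to these coordinates and to flat frames of the local systems.

Let $\eps_1,\eps_2$ be the coordinates of $\C^{0|2}$. We deform $(C,L)$ over $\C^{0|2}$ as follows. The family is trivial away from $p$ and $q$. A function $f$ is declared regular at $p$ if $(1+\eps_1G_p)f$ extends holomorphically across $p$, and similarly at $q$ with $1+\eps_2G_q$. For an even function $f=u(z)+\theta\lambda(z)$, the condition at $p$ says that
\begin{equation}\label{eq:regular}
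u+\eps_1\lambda/z\quad\text{and}\quad\lambda+\eps_1u'/z\quad\text{are holomorphic at }p\,.
\end{equation}

Let $\rho_{p,q}\colon\C^{0|2}\to\Bc$ be the classifying morphism. The Kodaira-Spencer class of $\partial/\partial\eps_1$ is the class of the polar part $z^{-1}$ in $H^1(L^{-1})$. By Serre duality it acts on $H^0(KL)$ as the evaluation at $p$. So, if we identify an odd function $\zeta$ on $\Bc$ with its differential in $H^0(KL)$, suitably normalized,
\begin{equation}\label{eq:KS}
\rho_{p,q}^*\zeta=\eps_1\zeta(p)+\eps_2\zeta(q)\,.
\end{equation}

\begin{lemma}\label{lem:variation}
Let $\eta$ be admissible and $\alpha,\beta\in H^0(K\eta)$. Away from $p$ and $q$, the section $\rho_{p,q}^*\hat\alpha$ has local primitives $u+\theta\lambda$ with
\begin{equation}\label{eq:lambda}
\lambda=-\eps_1\alpha(p)S_\eta(\,\cdot\,,p)-\eps_2\alpha(q)S_\eta(\,\cdot\,,q)\,.
\end{equation}
Moreover $\rho_{p,q}^*\tau_\eta(\alpha,\beta)=\eps_1\eps_2\,\mu(\alpha\cdot\beta)(p,q)$.
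\end{lemma}
\begin{proof}
Since $H^1(K\eta)=0$, there is a meromorphic section $\gamma$ of $K\eta$, regular away from $p$ and $q$, with polar parts
$$
d\bigl(\alpha(q)S_\eta(p,q)/z\bigr)\ \text{ at }p\,,\qquad d\bigl(\alpha(p)S_\eta(p,q)/w\bigr)\ \text{ at }q\,.
$$
Adding a holomorphic section, we can assume that its class lies in $A_\eta$. Define $\lambda$ by \eqref{eq:lambda}, and let $u$ be a local primitive of $\alpha+\eps_1\eps_2\gamma$.

Near $p$ one has $\eps_1u'=\eps_1\alpha$, and the polar part of $\lambda$ is $-\eps_1\alpha(p)/z$. This gives the second condition in \eqref{eq:regular}. The first follows from $\eps_1\lambda=-\eps_1\eps_2\,\alpha(q)S_\eta(z,q)$. The verification at $q$ is the same, using $\eps_2\eps_1=-\eps_1\eps_2$ and $S_\eta(q,p)=-S_\eta(p,q)$.

So the sections $\delta(u+\theta\lambda)$ glue to a global section of $\omega\otimes\eta$. Its period is $\alpha+\eps_1\eps_2[\gamma]$, hence it is $\rho_{p,q}^*\hat\alpha$. Finally, \eqref{eq:cup} gives
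$$
\langle\gamma,\beta\rangle=S_\eta(p,q)\bigl(\alpha(q)\beta(p)+\alpha(p)\beta(q)\bigr)\,.\qedhere
$$
\end{proof}

We also need the classical variation formula. Reglue the ordinary curve at $p$ by $1+\varsigma z^{-1}\partial_z$, with $\varsigma$ even and $\varsigma^2=0$. The same computation gives $\tau_\eta(\alpha,\beta)=-\varsigma\,\alpha(p)\beta(p)$. Thus, up to a nonzero constant independent of $\eta$,
\begin{equation}\label{eq:rauch}
\text{the differential of }\tau_\eta(\alpha,\beta)\text{ in }H^0(K^2)\text{ is }\Res\mu(\alpha\cdot\beta)\,.
\end{equation}

\subsection{The even moduli}

\begin{proof}[Proof of Theorem \ref{thm:prym}]
Let $\nf$ be the maximal ideal of the analytic local algebra $(\Oc_{\Bc,0})_+$. A basis of $\nf/\nf^2$ is formed by the even coordinates and by the products of two distinct odd coordinates. Hence there is an exact sequence
$$
0\to{\textstyle\bigwedge^2}H^0(KL)\to\nf/\nf^2\to H^0(K^2)\to0\,,
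$$
and $\dim\nf/\nf^2=\dim W$. The Prym superperiods define a linear map $\tau\colon Q\to\nf/\nf^2$. We claim that $\ker\tau=\ker\mu$.

The morphism $\rho_{p,q}^*$ kills $\nf^2$. By Lemma \ref{lem:variation},
\begin{equation}\label{eq:taumu}
\rho_{p,q}^*\tau(x)=\eps_1\eps_2\,\mu(x)(p,q)\qquad\text{for all }x\in Q\text{ and }p\neq q\,.
\end{equation}
So $\tau(x)=0$ implies $\mu(x)=0$. Conversely, let $\mu(x)=0$. By \eqref{eq:rauch}, $\tau(x)$ lies in $\bigwedge^2H^0(KL)$. By \eqref{eq:KS} and \eqref{eq:taumu}, it vanishes at every pair $(p,q)$, so it is zero.

Thus $\tau$ and $\mu$ have the same rank, which is given by Theorem \ref{thm:noether}(1). In the nonexceptional case the Prym superperiods span $\nf/\nf^2$, and therefore generate $(\Oc_{\Bc,0})_+$ as an analytic algebra.
\end{proof}

\begin{remark}
A Prym variety has $g(g-1)/2$ periods, exactly one quarter of $\dim\nf/\nf^2$. So at least four double covers are needed at every point. We do not know whether four suffice for a general spin curve of genus $g\ge3$.
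\end{remark}

\subsection{The odd moduli}

Fix $P\in C$ and consider the pointed Kuranishi family over $\Bc^1$, with its homology cover. For $\alpha=(\alpha_\eta)\in N$, we regard $\hat\alpha=\sum\hat\alpha_\eta$ as a section of $\tilde\pi_*\omega$. Choose superconformal coordinates along the puncture, so that $D,\partial_z$ is a basis of $\Tc$. If $f$ is a primitive of $\hat\alpha$ near $\tilde\sigma$, the components of $\jet\hat\alpha$ at $\tilde\sigma$ are
$$
\psi(\alpha)=\tilde\sigma^*Df\,,\qquad\kappa(\alpha)=\tilde\sigma^*\partial_zf\,.
$$
The first is odd and the second is even. The value of $\kappa(\alpha)$ at the origin is $\alpha(P):=\sum\alpha_\eta(P)$. When $\alpha(P)\ne0$, we choose a square root of it and define the \emph{odd period}
$$
\chi(\alpha)=\psi(\alpha)\big/\sqrt{\kappa(\alpha)}\,.
$$
This is the value at the puncture of the odd coordinate which completes $f$ to a superconformal chart.

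\begin{prop}\label{prop:coordinates}
For every $(C,L,P)$, one can select a system of coordinates on $\Bc^1$ among the Prym superperiods, the components of the relative periods $\per\hat\alpha$, and the odd periods $\chi(\alpha)$.
\end{prop}
\begin{proof}
The number $\alpha(P)$ is the leading coefficient of the pole of $\mu_P(\alpha)$ at $P$. By Theorem \ref{thm:noether}(2), it is a nonzero linear form on $N$.

Consider first the even directions. By \eqref{eq:rauch} and Theorem \ref{thm:noether}(1), the differentials of the Prym superperiods span the hyperplane $H^0(K^2)$ of the even cotangent space. This hyperplane is the annihilator of the direction in which $P$ moves on the fixed curve. Choose an admissible $\eta$ and $\alpha\in H^0(K\eta)$ with $\alpha(P)\neq0$, and let $\gamma\in H$ satisfy $\eta(\gamma)=-1$. One component of $\per\hat\alpha$ is the integral along a path from $\tilde\sigma$ to $\gamma\tilde\sigma$. When $P$ moves on the fixed curve, its derivative is $-2\alpha(P)\ne0$. So the even cotangent space is spanned.

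For the odd directions, take $p\ne P$. Use the deformation of Subsection \ref{ss:reglue} with $\eps_2=0$ and with the constant puncture $P$. By \eqref{eq:lambda}, the pull-back of $\psi(\alpha)$ is
$$
\lambda(P)=\eps_1\,\mu_P(\alpha)(p)\,.
$$
Hence $\mu_P(\alpha)=0$ whenever the differential of $\psi(\alpha)$ vanishes at the origin. By Theorem \ref{thm:noether}(2), these differentials span a space of dimension at least $h^0(KL(P))=2g-1$. This is the odd dimension of $\Bc^1$. Finally, the elements with $\alpha(P)\ne0$ span $N$, and for them the differential of $\chi(\alpha)$ is a nonzero multiple of that of $\psi(\alpha)$.
\end{proof}

\section{Proof of the Torelli theorems}\label{s:torelli}

\subsection{Identification of the fibres}

We use the precise form of the classical Torelli theorem \cite{Se}. Every isomorphism between the principally polarized Jacobians of two nonhyperelliptic curves is, for a unique choice of sign, $\pm$ the isomorphism induced by a unique isomorphism of the curves.

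The homology cover $\wt C$ of a curve of genus $g\ge2$ is not hyperelliptic. Otherwise $H\simeq(\Z/2)^{2g}$ would map to $PGL_2(\C)$ with a kernel of order at most $2$, whereas $PGL_2(\C)$ contains no copy of $(\Z/2)^3$.

\begin{lemma}\label{lem:fibres}
Let $(C,L)$ and $(C',L')$ be spin curves.
\begin{enumerate}
\item Given an isomorphism of their Picard data, its components on $H$ and $\Lambda^0$ are induced, the latter up to sign, by an isomorphism $\tilde\phi\colon\wt C\to\wt C'$. This descends to an isomorphism $\phi\colon C\to C'$ with $\phi^*L'\simeq L$.
\item Given base points $P,P'$ and an isomorphism $(h,l,t,m)$ of the pointed Picard data, there is a unique isomorphism of pointed spin curves which induces $h$, $l$ and $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $h$ and $l^0$ for the components on $H$ and $\Lambda^0$. By Lemma \ref{lem:recover}, $l^0$ is an isomorphism of polarized Hodge structures. Hence $l^0=\pm\tilde\phi_*$ for a unique $\tilde\phi$. For $\gamma\in H$, the automorphisms $\tilde\phi\gamma\tilde\phi^{-1}$ and $h(\gamma)$ act in the same way on cohomology, so they coincide. Thus $\tilde\phi$ descends to an isomorphism $\phi$ inducing $h$.

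The odd part of $\Vc^0$ is the $H$-module $\bigoplus_\eta H^1(C,L\eta)$. Therefore $h^0(L\eta)=h^0(\phi^*L'\otimes\eta)$ for all $\eta\in J[2]$. Write $\phi^*L'=L\varepsilon$, and put $q(\eta)=h^0(L\eta)\bmod2$. Then $q(\eta+\varepsilon)=q(\eta)$ for all $\eta$. By the Riemann-Mumford relation \cite{M}, the Weil pairing of $\eta$ and $\varepsilon$ is $q(\eta+\varepsilon)+q(\eta)+q(\varepsilon)+q(0)$, which vanishes. Hence $\varepsilon=0$.

(2) By Lemma \ref{lem:recover}(2), $l$ preserves the space of relative periods of holomorphic differentials. The odd part of the cokernel of $\partial$ is again $\bigoplus_\eta H^1(C,L\eta)$. So the argument of (1) applies. We use it to identify the two curves, their covers and the classes of the spin bundles. Then $h=\mathrm{id}$ and $l^0=\pm\mathrm{id}$.

Let $x,x'\in\wt C$ be the distinguished lifts of $P,P'$. The relative periods along a path from $x$ to $\gamma x$ give the class of $\gamma x-x$ in the Jacobian of $\wt C$. Therefore
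$$
\gamma x'-x'\sim\pm(\gamma x-x)\qquad\text{for all }\gamma\in H\,.
$$
On $\wt C$, linearly equivalent effective divisors of degree $2$ are equal, and $H$ acts freely. With the minus sign we would get $\gamma x'+\gamma x=x'+x$, hence $\gamma x=x'$ for all $\gamma\ne1$. This is impossible. So the sign is plus, and the equality $\gamma x'+x=\gamma x+x'$ for $\gamma\ne1$ gives $x=x'$.

Now $l-\mathrm{id}$ is a homomorphism $\Lambda^0\to\Map(H,\Z)/\Z$. Its complexification vanishes on $H^{1,0}(\wt C)$, because a holomorphic differential is determined by its absolute periods. Being real, it is zero. So $l=\mathrm{id}$.

By Lemma \ref{lem:recover}(2), $t$ then preserves the value at $x$ of every holomorphic differential on $\wt C$. Hence $t$ is the identity on the even part of $\Tc$. By compatibility with the bracket, it is $\pm1$ on the odd part. Exactly one of the two lifts of $\phi$ to the spin bundles induces $t$.
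\end{proof}

\subsection{The unpointed case}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
The statement is local, so we replace $\Sc$ by its germ at a point $s$. By Lemma \ref{lem:fibres}(1) we can identify the two fibres over $s$, and their covers. Multiplying the isomorphisms of $\Lambda^0$ and $\Vc^0$ by $-1$ if necessary, we can assume that the given isomorphism is the identity on the local systems $H$ and $\Lambda^0$.

Let $f,f'\colon\Sc\to\Bc$ be the two classifying morphisms. By Lemma \ref{lem:recover}(1), the two families have the same sheaf of periods in $\Lambda^0\otimes\Oc_\Sc$. Take its $\eta$-component for each admissible $\eta$. Since $\pi_*(\omega\otimes\eta)$ commutes with base change, we get
$$
f^*\tau_\eta(\alpha,\beta)=f'^*\tau_\eta(\alpha,\beta)\,.
$$
By Theorem \ref{thm:prym}, $f$ and $f'$ have the same composition with $\Bc\to\Bc/\Gamma$. The morphism $\Bc\to\mathbb M_g$ factors through $\Bc/\Gamma$, because $\mathbb M_g$ is an ordinary complex space.
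\end{proof}

\subsection{The pointed case}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Let $s\in\Sc$. Identify the fibres over $s$ by the isomorphism of Lemma \ref{lem:fibres}(2), and let $f,f'\colon(\Sc,s)\to\Bc^1$ be the two classifying morphisms. We prove that $f=f'$.

Near $s$, the isomorphisms $h$ and $l$ of local systems are the identity. The isomorphism $t\colon f^*\Tc\to f'^*\Tc$ preserves the distribution and the bracket, so it has the form
$$
t(D)=c\,D\,,\qquad t(\partial_z)=c^2\partial_z+\varepsilon D\,,
$$
with $c$ even, $c(s)=1$, and $\varepsilon$ odd.

By Lemma \ref{lem:recover}(2), the isomorphism of Picard data matches the sheaves of the pairs $(\per\varphi,\jet\varphi)$ of the two families. It also matches their $\eta$-components. For admissible $\eta$ and $\alpha\in H^0(K\eta)$, the sections $f^*\hat\alpha$ and $f'^*\hat\alpha$ are characterized by the same condition on their absolute periods. So their pairs correspond to each other, and by linearity this holds for every $\alpha\in N$. It follows that $f$ and $f'$ have the same pull-backs of the relative periods, hence also of the Prym superperiods. It also follows that
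$$
f^*\psi(\alpha)=c\,f'^*\psi(\alpha)\,,\qquad f^*\kappa(\alpha)=c^2f'^*\kappa(\alpha)+\varepsilon\,f'^*\psi(\alpha)\,.
$$
Let $\alpha(P)\ne0$, and abbreviate $\psi'=f'^*\psi(\alpha)$ and $\kappa'=f'^*\kappa(\alpha)$. Since $\psi'$ is odd, $\psi'^2=0$. Therefore
$$
f^*\chi(\alpha)=\frac{c\,\psi'}{\sqrt{c^2\kappa'+\varepsilon\psi'}}=\frac{\psi'}{\sqrt{\kappa'}}=f'^*\chi(\alpha)\,.
$$
By Proposition \ref{prop:coordinates}, $f=f'$.

We thus obtain an isomorphism $\phi$ of the two pointed SUSY curves over a neighbourhood of $s$. It induces $h$ and $l$ near $s$, since these are morphisms of local systems. At a nearby point $s'$, the proof of Lemma \ref{lem:fibres}(2) shows that $t_{s'}$ agrees with the differential of $\phi$ up to the sign on the odd part. By continuity this sign is $+1$.

So each fibre of $\phi$ is the unique isomorphism provided by Lemma \ref{lem:fibres}(2). By the universal property of the Kuranishi family, two isomorphisms which agree on all fibres are equal. Hence $\phi$ is unique, and the local isomorphisms glue.
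\end{proof}

\begin{remark}\label{rem:alg}
Suppose that $\Sc$ and the two pointed curves are superschemes of finite type over $\C$. Then the isomorphism of Theorem \ref{thm:torelli} is algebraic. Indeed, the superscheme of isomorphisms is finite and unramified over $\Sc$ by \cite[Thm.~A]{FKP20}. An analytic section of it is an isomorphism onto a union of connected components, and these are algebraic.
\end{remark}

\subsection{The role of the puncture}

Without a puncture, the Picard datum still detects every nontrivial odd deformation, but it does not fix its scale. For $\nu\in H^1(C,L^{-1})$, let $\X_\nu$ be the corresponding deformation of $(C,L)$ over $\C^{0|1}$, with coordinate $\eps$.

\begin{prop}\label{prop:scale}
Let $(C,L)$ be any spin curve of genus $g\ge 2$, and let $\nu\ne0$.
\begin{enumerate}
\item The module $\Vc^0$ attached to $\X_\nu$ is not free. In particular, the Picard datum of $\X_\nu$ is not isomorphic to that of the trivial deformation.
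\item The Picard data of the curves $\X_{c\nu}$, for $c\in\C^*$, are all isomorphic. However, $\X_{c\nu}\simeq\X_\nu$ over $\C^{0|1}$ for only finitely many $c$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\wt\X_0$ be the central fibre of the homology cover. The module $\Vc^0$ is free if and only if the connecting map $H^0(\Oc_{\wt\X_0})\to H^1(\Oc_{\wt\X_0})$ of the deformation vanishes. This map is induced by the cocycle of derivations $\nu(\partial_\theta-\theta\partial_z)$. On the summand $H^0(L\eta)$ it is therefore the cup product with $\nu$, with values in $H^1(\eta)=H^0(K\eta)^*$. It vanishes if and only if $\nu\in H^0(KL)^*$ annihilates all the products $H^0(K\eta)\cdot H^0(L\eta)$. By Theorem \ref{thm:noether}(3), this forces $\nu=0$.

(2) The curve $\X_{c\nu}$ is the pull-back of $\X_\nu$ by $\eps\mapsto c\eps$. Choose an $H$-invariant complement $U$ of $\eps\Vc^0_+$ in $\Vc^0_-$. Define a $\C$-linear automorphism $m$ of $\Vc^0$ as $1$ on $\Vc^0_+$, as $c$ on $\eps\Vc^0_+$, and as $c^{-1}$ on $U$. Then $m$ commutes with $H$, and it satisfies $m\circ e=e$ and $m(\eps x)=c\,\eps\,m(x)$. This gives the required isomorphism of Picard data. On the other hand, $\X_{c\nu}\simeq\X_\nu$ only if $c\nu$ lies in the orbit of $\nu$ under the finite group of automorphisms of $(C,L)$.
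\end{proof}

Thus the conclusion of Theorem \ref{thm:coarse} cannot be strengthened to an isomorphism of the curves. The tangent space at a single NS puncture, with its superconformal structure, is enough to remove the ambiguity.

\end{document}
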